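# Exact error asymptotics for Matérn kernel interpolation: The optimal shape parameter and cross validation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading term of the error of Matérn kernel interpolation of smooth functions on smooth bounded regions, for every order of the kernel and every dimension $d\ge2$. This term is the product of a boundary layer, which depends only on the points, and a boundary function, which depends only on the target and the shape parameter.

For random points we obtain the exact limit of the normalized error, which identifies the optimal shape parameter as the minimizer of a boundary integral. Leave-one-out cross validation finds this parameter, whereas maximum likelihood does not. For arbitrary quasi-uniform points, cross validation is optimal up to a constant factor.

## 1 Introduction

Kernel interpolation of a function $f$ on a bounded region $\Omega\subset\mathbb R^d$ requires the choice of a shape parameter $\varepsilon>0$. We study this choice for the Matérn kernels of order $\tau>d/2$,

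$$k_\varepsilon(x,z)=\frac1{(2\pi)^d}\int_{\mathbb R^d}\frac{e^{i(x-z)\cdot\xi}}{(\varepsilon^2+|\xi|^2)^\tau}\,d\xi\ \propto\ (\varepsilon|x-z|)^{\tau-d/2}K_{\tau-d/2}(\varepsilon|x-z|).\tag1$$

For a set $X\subset\overline\Omega$ of $n$ points, let $s^\varepsilon_{f,X}\in\operatorname{span}\{k_\varepsilon(\cdot,x):x\in X\}$ be the interpolant of $f$. Given a probability density $p$ on $\Omega$, the error and the leave-one-out cross validation score of Rippa [13] are

$$\mathrm{Err}_X(\varepsilon)=\int_\Omega|f-s^\varepsilon_{f,X}|^2p\,dx,\qquad \mathrm{CV}_X(\varepsilon)=\frac1n\sum_{x\in X}|f(x)-s^\varepsilon_{f,X\setminus\{x\}}(x)|^2.\tag2$$

It is a long-standing problem to say which $\varepsilon$ minimizes the error, how it behaves as $n\to\infty$, and whether cross validation finds it [3, 8].

Recent progress rests on convergence rates. The direct statements of [7] and the inverse and saturation statements of Wenzel [16] match the rate of convergence with the smoothness of $f$ in the power spaces of the kernel. Wenzel and Santin [17] use this correspondence to compare shape parameters by the rates they produce.

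Rates alone cannot decide the question for a typical smooth target. As we show, the $L_2$ rate is exactly $h^{\tau+1/2}$ unless $f$ satisfies a boundary condition. The same rate is known for surface splines from the work of Johnson [5], and a related boundary effect is known for univariate smoothing splines [12]. The parameters therefore tie, and one needs the leading term of the error. This differs from the case of samples of a Matérn field of order $\tau$, for which all fixed $\varepsilon$ are asymptotically equally good [15].

This article determines the leading term. Let $F_\varepsilon$ be the *natural extension* of $f$, that is, its extension to $\mathbb R^d$ of minimal native space norm for $k_\varepsilon$. With any smooth extension $u$ of $f$ and the outer normal $\mathbf n$, we define the *boundary defect*

$$b_\varepsilon(z)=\Gamma(\tau+1)\lim_{y\downarrow0}y^{-\tau}(u-F_\varepsilon)(z+y\mathbf n(z)),\qquad z\in\partial\Omega.\tag3$$

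It is a smooth function, and it does not depend on $u$ (Proposition 6). For integer $\tau$ it is the jump of the $\tau$-th normal derivative of $F_\varepsilon$. We set

$$\beta=\frac{2\tau+1}d,\qquad J(\varepsilon)=\int_{\partial\Omega}b_\varepsilon^2\,p^{1-\beta}\,d\sigma .\tag4$$

We consider two kinds of sequences $(X_n)$ with $|X_n|=n$:

- **(R)** $X_n$ consists of $n$ independent random points with density $p$.
- **(Q)** $X_n$ is quasi-uniform, that is, the ratio of fill distance and separation distance is bounded.

**Theorem 1 (Main result).** *Let $d\ge2$ and $\tau>d/2$. Let $\Omega$ be a bounded domain with $C^\infty$ boundary, and let $f,p\in C^\infty(\overline\Omega)$ with $p>0$. Fix $\bar\varepsilon<\infty$.*

*(i) For every $X$ with sufficiently small fill distance $h$ there is a function $U_X$, independent of $f$ and $\varepsilon$, such that $\|U_X\|_{L_2(\Omega)}\le Ch^{\tau+1/2}$ and*
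$$\|f-s^\varepsilon_{f,X}-b_\varepsilon U_X\|_{L_2(\Omega)}\le Ch^{\tau+1}\qquad\text{for all }\varepsilon\in(0,\bar\varepsilon].$$
*Here $b_\varepsilon$ is extended smoothly to $\Omega$.*

*(ii) There is a constant $c_*=c_*(d,\tau)\in(0,\infty)$ such that in case (R)*
$$n^\beta\,\mathrm{Err}_{X_n}(\varepsilon)\to c_*J(\varepsilon)\qquad\text{and}\qquad n^\beta\,\mathrm{CV}_{X_n}(\varepsilon)\to c_*J(\varepsilon)$$
*in probability, uniformly for $\varepsilon\in(0,\bar\varepsilon]$.*

*(iii) In case (Q), every subsequence has a further subsequence along which*
$$n^\beta\,\mathrm{Err}_{X_n}(\varepsilon)\to\int_{\partial\Omega}b_\varepsilon^2\,w\,d\sigma\qquad\text{and}\qquad n^\beta\,\mathrm{CV}_{X_n}(\varepsilon)\to\int_{\partial\Omega}b_\varepsilon^2\,w'\,d\sigma$$
*uniformly for $\varepsilon\in(0,\bar\varepsilon]$. The weights $w,w'$ do not depend on $f$ or $\varepsilon$. They lie between two positive constants determined by $\Omega,\tau,p$ and the mesh ratio.*

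*(iv) If $f|_{\partial\Omega}\not\equiv0$, there are $c,\varepsilon_1>0$ such that*
$$\mathrm{Err}_{X_n}(\varepsilon)\ge c\min\{\varepsilon^{2\tau}n^{-\beta},\,n^{-2/d}\}\qquad\text{for all }\varepsilon\ge\varepsilon_1 .$$
*This holds for all large $n$ in case (Q), and with probability tending to one in case (R).*

Together these statements cover all shape parameters, including those that tend to $0$ or $\infty$ with $n$. They give the following answer to the problem above.

**Corollary 2 (Optimal shape parameter).** *Assume in addition that $f|_{\partial\Omega}\not\equiv0$. Then $J(\varepsilon)\to\infty$ as $\varepsilon\to\infty$. Choose $\bar\varepsilon$ so large that $J_*:=\inf_{(0,\infty)}J=\inf_{(0,\bar\varepsilon]}J$. Let $\varepsilon_n^{\rm opt}$ minimize $\mathrm{Err}_{X_n}$ over $(0,\infty)$ and let $\varepsilon^{\rm cv}_n$ minimize $\mathrm{CV}_{X_n}$ over $(0,\bar\varepsilon]$, both up to a factor $1+o(1)$.*

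*(a) In case (R), $J(\varepsilon_n^{\rm opt})\to J_*$ and $J(\varepsilon_n^{\rm cv})\to J_*$ in probability. If $J$ has a unique minimizer $\varepsilon_*$ and $\liminf_{\varepsilon\to0}J(\varepsilon)>J_*$, both parameters converge to $\varepsilon_*$. If $J_*>0$, then*
$$\mathrm{Err}_{X_n}(\varepsilon_n^{\rm cv})\Big/\inf_{\varepsilon>0}\mathrm{Err}_{X_n}(\varepsilon)\to1\quad\text{in probability.}$$

*(b) In case (Q), the sequence $\varepsilon_n^{\rm opt}$ is bounded, and $\mathrm{Err}_{X_n}(\varepsilon_n^{\rm cv})\le C\inf_{\varepsilon>0}\mathrm{Err}_{X_n}(\varepsilon)+o(n^{-\beta})$ with $C$ independent of $f$.*

| | Rate of convergence | Leading term |
|---|---|---|
| Interpolation error | [5, 7, 16] | Theorem 1 |
| Choice of the shape parameter | [17] | Corollary 2 |

*Table 1: Earlier results and the results of this article.*

Section 2 fixes notation and recalls the results we use. Section 3 proves the utility statements. Section 4 proves and discusses the main result, and Section 5 concludes. Three technical estimates are proved in the appendix.

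## 2 Background

The assumptions of Theorem 1 hold throughout. In particular $\tau>1$. We write $\|\varphi\|$ for the norm of $L_2(\partial\Omega)$.

Constants hidden in $\lesssim$ never depend on $X$, $h$ or $\varepsilon$, apart from the mesh ratio in case (Q). They may depend on $\bar\varepsilon$ and on finitely many derivatives of the smooth functions involved. Constants in front of $\|\varphi\|$ do not depend on $\varphi$.

### 2.1 Kernel interpolation

Put $A_\varepsilon=(\varepsilon^2-\Delta)^\tau$ and $\|v\|_{t,\varepsilon}=\|(\varepsilon^2-\Delta)^{t/2}v\|_{L_2(\mathbb R^d)}$. The index $\varepsilon$ is omitted from operators and norms when $\varepsilon=1$. The native space of $k_\varepsilon$ on $\mathbb R^d$ is $H^\tau=H^\tau(\mathbb R^d)$ with the norm $\|\cdot\|_{\tau,\varepsilon}$.

For $Y\subset\mathbb R^d$ let $Z_Y=\{v\in H^\tau:v|_Y=0\}$. For $\lambda\in H^{-\tau}$ define $G^\varepsilon_Y\lambda\in Z_Y$ by
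$$\langle A_\varepsilon G_Y^\varepsilon\lambda,v\rangle=\langle\lambda,v\rangle\qquad\text{for all }v\in Z_Y.$$
If $Y$ is finite, the *residual* $\lambda-A_\varepsilon G^\varepsilon_Y\lambda$ is a combination of point masses on $Y$. The distribution $\nu_\varepsilon=A_\varepsilon F_\varepsilon$ is supported in $\overline\Omega$, and the interpolation error is
$$e_\varepsilon:=F_\varepsilon-s^\varepsilon_{f,X}=G_X^\varepsilon\nu_\varepsilon .$$

Let $D$ be $\Omega$ or a half-space, and let $Y\subset\overline D$ have fill distance at most $h\le h_0$ in $D$. The sampling inequalities [1, 10] give, for $v\in Z_Y$ and $x\in\overline D$,

$$\|v\|_{L_2(D)}+\|v\|_{L_2(B(x,2h))}\lesssim h^\tau\|v\|_{\tau,0}.\tag5$$

They follow from the Bramble–Hilbert lemma on balls of radius $Ch$, so they also hold on a half-space. Scaling then gives, for a fixed $\eta\in C_c^\infty(B(0,1))$,

$$h^{d/2-\tau}|v(x)|+\|\eta((\cdot-x)/h)v\|_\tau\lesssim\|v\|_{\tau,0}.\tag6$$

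We measure sources in the dual norm
$$\|\lambda\|_{(h)}=\sup\{|\langle\lambda,v\rangle|:\|v\|_\tau+h^{-\tau}\|v\|_{L_2(D)}\le1\}.$$
By (5),

$$\|G_Y\lambda\|_\tau+h^{-\tau}\|G_Y\lambda\|_{L_2(D)}+\|\lambda-AG_Y\lambda\|_{(h)}\lesssim\|\lambda\|_{(h)}.\tag7$$

A source $\lambda\in H^{-\tau}$ supported in $\overline D$ annihilates $Z_D$. In $\langle\lambda,v\rangle$ we may therefore replace $v$ by the Stein extension of $v|_D$, which is bounded on $L_2$ and on $H^\tau$. The interpolation inequality for $H^{\tau-1}$ then yields

$$\|\lambda\|_{(h)}\lesssim h\|\lambda\|_{1-\tau}\qquad\text{if }\operatorname{supp}\lambda\subset\overline D.\tag8$$

For an isolated point $x$ of $Y$, let $\ell^\varepsilon_x$ be the Lagrange function, the element of $Z_{Y\setminus\{x\}}$ of minimal norm with value $1$ at $x$. It spans the orthogonal complement of $Z_Y$ in $Z_{Y\setminus\{x\}}$. This gives Rippa's formula [13] in the form

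$$(G^\varepsilon_{Y\setminus\{x\}}\lambda)(x)=\langle\lambda-A_\varepsilon G^\varepsilon_Y\lambda,\ell_x^\varepsilon\rangle\,\|\ell_x^\varepsilon\|_{\tau,\varepsilon}^{-2}.\tag9$$

### 2.2 Pseudodifferential operators and boundary regularity

We use the calculus with parameter $\varepsilon\ge1$, see [18, Chapters 4 and 9]. An operator has order $m$ if its symbol satisfies $|\partial_x^\alpha\partial_\xi^\gamma a|\lesssim(\varepsilon+|\xi|)^{m-|\gamma|}$. We need the following facts.

- An operator of order $m$ is bounded from $\|\cdot\|_{t,\varepsilon}$ to $\|\cdot\|_{t-m,\varepsilon}$, uniformly in $\varepsilon$.
- Its commutator with a smooth cutoff has order $m-1$.
- Conjugation by a diffeomorphism that is rigid outside a bounded set preserves the order and transforms the principal symbol in the usual way.
- At a fixed distance from the diagonal, the kernel of $A_\varepsilon$ and its derivatives decay exponentially in $\varepsilon|x-z|$.

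We also need the following special case of the regularity theory of Hörmander and Grubb.

**Theorem 3 ([4, Section 4]).** *Let $D$ be a bounded smooth open set, and let $\mathsf d>0$ be smooth in $D$ and equal to the distance to $\partial D$ near $\partial D$. There are Hilbert spaces $H^{\tau(s)}$, $s\ge\tau$, of $H^\tau$ functions supported in $\overline D$, whose intersection is the Fréchet space $\mathsf d^\tau C^\infty(\overline D)$, with the following property.*

*Let $P$ be a Fourier multiplier whose smooth symbol has an asymptotic expansion in the powers $|\xi|^{2\tau-2j}$, $j\in\mathbb N_0$. Then $w\mapsto(Pw)|_D$ is bounded from $H^{\tau(s)}$ to $H^{s-2\tau}(D)$. If the coefficient of $|\xi|^{2\tau}$ is nonzero, this map is Fredholm, and every $w\in H^\tau$ supported in $\overline D$ with $(Pw)|_D\in H^{s-2\tau}(D)$ belongs to $H^{\tau(s)}$.*

## 3 Utility statements

The source $\nu_\varepsilon$ of the error is concentrated at the boundary. We first describe it, then derive a factorization of the error, and finally treat random points.

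### 3.1 Boundary sources

Let $\rho$ be a smooth function, negative in $\Omega$ and positive outside $\overline\Omega$, which equals the signed distance to $\partial\Omega$ in a collar $\{|\rho|<\rho_0\}$. Fix $\chi\in C_c^\infty(-\rho_0,\rho_0)$ with $\chi=1$ near $0$. Functions on $\partial\Omega$ are extended to compactly supported functions that are constant along the normals on the support of $\chi\circ\rho$.

In one variable $y$, put
$$\omega_\varepsilon(y)=1-\frac1{\Gamma(\tau)}\int_0^{\varepsilon y_+}s^{\tau-1}e^{-s}ds,\qquad m_\varepsilon=(\varepsilon-\partial_y)^\tau1_{(-\infty,0)} .$$
The distribution $m_\varepsilon$ is supported in $(-\infty,0]$. Since $(\varepsilon+\partial_y)^\tau\omega_\varepsilon=\varepsilon^\tau1_{(-\infty,0)}$, we have

$$(\varepsilon^2-\partial_y^2)^\tau\omega_\varepsilon=\varepsilon^\tau m_\varepsilon .\tag{10}$$

Thus $\omega_\varepsilon$ is the natural extension of the constant $1$ from a half-line. Moreover,

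$$m_\varepsilon=\varepsilon^\tau1_{(-\infty,0)}+m'_\varepsilon,\qquad\widehat{m'_\varepsilon}(\theta)=\tau\int_0^1(\varepsilon-is\theta)^{\tau-1}ds.\tag{11}$$

The last function is $O((\varepsilon+|\theta|)^{\tau-1})$, and its derivative is $O((\varepsilon+|\theta|)^{\tau-2})$.

For $\varphi\in C^\infty(\partial\Omega)$ we define the *boundary source* $S_\varepsilon[\varphi]=\varphi\cdot(\chi m_\varepsilon)\circ\rho$, which is supported in $\overline\Omega$. With the Jacobian $\mathcal J$ of the normal coordinates,

$$\langle S_\varepsilon[\varphi],v\rangle=\langle m_\varepsilon,V\rangle,\qquad V(y)=\chi(y)\int_{\partial\Omega}\varphi(z)\,v(z+y\mathbf n(z))\,\mathcal J(z,y)\,d\sigma(z).\tag{12}$$

For any $\lambda\in H^{-\tau}$, the source $\lambda^\flat=\lambda-A_\varepsilon G^\varepsilon_\Omega\lambda$ is supported in $\overline\Omega$. It equals $\lambda$ if $\lambda$ is already supported there. Finally put
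$$N_{\delta,\varepsilon}(v)=\delta^{1/2}\|v\|_{\tau,\varepsilon}+(\delta^{1/2-\tau}+\varepsilon^\tau)\|v\|_{L_2(\Omega)} .$$

**Proposition 4.** *Let $\varepsilon\ge1$, $0<\delta\le1$ and $v\in H^\tau$.*

*(a) $|\langle S_\varepsilon[\varphi],v\rangle|\lesssim\|\varphi\|\,N_{\delta,\varepsilon}(v)$.*

*(b) $|\langle\lambda^\flat,v\rangle|\lesssim\|\lambda\|_{-\tau,\varepsilon}^{1/2}\|\lambda\|_{1-\tau,\varepsilon}^{1/2}\,N_{\delta,\varepsilon}(v)$ for $\lambda\in H^{1-\tau}$.*

*(c) For $u\in C_c^\infty(\mathbb R^d)$,*
$$uS_\varepsilon[1]=S_\varepsilon[u|_{\partial\Omega}]+\varepsilon^\tau g+\lambda_1,\qquad A_\varepsilon\big(u\cdot(\chi\omega_\varepsilon)\circ\rho\big)=\varepsilon^\tau uS_\varepsilon[1]+\lambda_2,$$
*where $|g|\lesssim1_\Omega$, $\|\lambda_1\|_{1-\tau,\varepsilon}\lesssim1$ and $\|\lambda_2\|_{1-\tau,\varepsilon}\lesssim\varepsilon^\tau$.*

*Proof.* For (a), replace $v$ by the Stein extension of $v|_\Omega$. Then $V$ in (12) satisfies $\|V\|_{L_2}\lesssim\|\varphi\|\|v\|_{L_2(\Omega)}$ and $\|V\|_{\tau,\varepsilon}\lesssim\|\varphi\|\|v\|_{\tau,\varepsilon}$. The first term of (11) contributes at most $C\varepsilon^\tau\|V\|_{L_2}$. For the second term we split the Fourier integral at $|\theta|=1/\delta$. The high frequencies give $C\delta^{1/2}\|V\|_{\tau,\varepsilon}$, and the low frequencies give $C(\delta^{1/2-\tau}+\varepsilon^\tau)\|V\|_{L_2}$.

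For the first identity in (c), note that $u$ differs from the extension of its boundary values by a smooth multiple of $\rho$. Furthermore $\|y\,m'_\varepsilon\|_{1-\tau,\varepsilon}^2\lesssim\int(\varepsilon+|\theta|)^{-2}d\theta\lesssim1$. Part (b) and the second identity in (c) are proved in Appendices A.1 and A.2. ∎

For $\varepsilon=1$ and $\delta=h$ we obtain

$$\|S[\varphi]\|_{(h)}\lesssim h^{1/2}\|\varphi\|,\qquad\|\lambda^\flat\|_{(h)}\lesssim h^{1/2}\|\lambda\|_{1-\tau}.\tag{13}$$

If $Av$ is supported in $\overline\Omega$, then $\langle\lambda,v\rangle=\langle\lambda^\flat,v\rangle$ for every $\lambda$. Duality and (5) therefore give

$$\|v\|_{\tau-1}\lesssim h^{1/2}\|v\|_\tau\qquad\text{if }v\in Z_Y\text{ and }\operatorname{supp}Av\subset\overline\Omega.\tag{14}$$

Lower bounds will come from the following test functions.

**Proposition 5.** *Let $0\ne\varphi\in C^\infty(\partial\Omega)$, and let $B(z_j,t)$ be disjoint balls with $z_j\in\partial\Omega$ and $t^{d-1}\sum_j\varphi(z_j)^2\ge c_0\|\varphi\|^2$. If $t$ and $\varepsilon t$ are small enough, depending on $\varphi$ and $c_0$, there is a smooth $v$ supported in these balls such that $|v|\lesssim t^\tau|\varphi(z_j)|$ on $B(z_j,t)$ and*
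$$\langle S_\varepsilon[\varphi],v\rangle\gtrsim c_0t\|\varphi\|^2,\qquad\|v\|_{\tau,\varepsilon}+t^{-\tau}\|v\|_{L_2}\lesssim t^{1/2}\|\varphi\| .$$

*Proof.* As $\varepsilon\to0$, $m_\varepsilon$ tends to the nonzero homogeneous distribution $m_0=(-\partial_y)^{\tau-1}\delta_0$. Choose $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\langle m_0,\psi\rangle=1$, and a smooth $\vartheta\ge0$ supported in $[0,\frac12)$ with $\vartheta=1$ near $0$. Put
$$v(z+y\mathbf n(z))=t^\tau\psi(y/t)\sum_j\varphi(z_j)\,\vartheta(|z-z_j|/t).$$
The upper bounds follow by scaling and interpolation between integer orders.

In (12) we have $V(y)=t^\tau\psi(y/t)a(y)$, where the derivatives of $a$ are bounded uniformly in $t$, and $a(0)\gtrsim c_0\|\varphi\|^2$. Since $m_\varepsilon(y)=t^{-\tau}m_{\varepsilon t}(y/t)$, we get
$$\langle m_\varepsilon,V\rangle=t\,\langle m_{\varepsilon t},\psi\,a(t\,\cdot)\rangle=t\,(a(0)+o(1)).\qquad∎$$

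### 3.2 Structure of the natural extension

Fix $\zeta\in C_c^\infty(\mathbb R^d)$ with $\zeta=1$ near $\overline\Omega$.

**Proposition 6.** *(a) For $0<\varepsilon\le\bar\varepsilon$ and $v\in H^\tau$,*

$$\|\zeta v\|_\tau+\|A(\zeta v)-\zeta A_\varepsilon v\|_{1-\tau}\lesssim\|v\|_{\tau,\varepsilon}+\|v\|_{L_2(\Omega)}.\tag{15}$$

*(b) The limit (3) exists. The functions $b_\varepsilon$, $0<\varepsilon\le\bar\varepsilon$, are bounded in $C^\infty(\partial\Omega)$, depend continuously on $\varepsilon$, and satisfy*

$$\|\nu_\varepsilon-S[b_\varepsilon]\|_{1-\tau}\lesssim1.\tag{16}$$

*(c) For $\varepsilon\ge1$,*

$$\nu_\varepsilon=\varepsilon^\tau S_\varepsilon[f|_{\partial\Omega}]+\varepsilon^{2\tau}g+\lambda^\flat,\qquad|g|\lesssim1_\Omega,\quad\|\lambda\|_{1-\tau,\varepsilon}\lesssim\varepsilon^\tau.\tag{17}$$

*Proof.* Let $u\in C_c^\infty$ extend $f$. Two such extensions agree to infinite order on $\partial\Omega$, so (3) does not depend on $u$. In Appendix A.3 we prove (a), and we show that $\zeta(u-F_\varepsilon)=\rho_+^\tau B_\varepsilon$ with $B_\varepsilon$ bounded in $C^\infty$ up to $\partial\Omega$. As $F_\varepsilon\in H^\tau$ is continuous in $\varepsilon$, the first claims of (b) follow.

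Since $\omega_1=1-y_+^\tau/\Gamma(\tau+1)+y_+^{\tau+1}\cdot(\text{smooth})$, the function $\zeta F_\varepsilon-b_\varepsilon\cdot(\chi\omega_1)\circ\rho$ is bounded in $H^{\tau+1}$. We apply $A$ to it and use Proposition 4(c) with parameter $1$, together with (15) for $v=F_\varepsilon$. This gives (16).

For (c), let $u_2=(1-\chi\circ\rho)f\,1_\Omega\in C_c^\infty(\Omega)$. The function $\tilde F=u\cdot(\chi\omega_\varepsilon)\circ\rho+u_2$ extends $f$. Hence $F_\varepsilon=\tilde F-G_\Omega^\varepsilon A_\varepsilon\tilde F$, that is, $\nu_\varepsilon=(A_\varepsilon\tilde F)^\flat$. Now (17) follows from Proposition 4(c) and $\|(A_\varepsilon-\varepsilon^{2\tau})u_2\|_{1-\tau,\varepsilon}\lesssim\varepsilon^{\tau-1}$. ∎

### 3.3 Factorization of the error

We begin with a bound for leave-one-out residuals that needs no separation of the points.

**Proposition 7.** *Let $D$ be $\Omega$ or a half-space, and let $P$ be a finite set of isolated points of $Y\subset\overline D$. Assume that $Y\setminus\{x\}$ has fill distance at most $h\le h_0$ for each $x\in P$, and that each ball of radius $h$ contains at most $K$ points of $P$. If $\mu\in H^{-\tau}$ annihilates $Z_Y$, then*

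$$\sum_{x\in P}\langle\mu,\ell_x\rangle^2\|\ell_x\|_\tau^{-4}\lesssim Kh^{2\tau-d}\|\mu\|_{(h)}^2.\tag{18}$$

*If $D=\Omega$ and $Y$ is finite, then uniformly for $0<\varepsilon\le\bar\varepsilon$,*

$$\|\ell_x^\varepsilon\|_{\tau,\varepsilon}^2=(1+O(h^{1/2}))\,\|\ell_x\|_\tau^2.\tag{19}$$

*Proof.* Let $\psi_x=\eta((\cdot-x)/h)\,\ell_x/\|\ell_x\|_\tau$ with $\eta(0)=1$. By (5) and (6), $\|\psi_x\|_\tau+h^{-\tau}\|\psi_x\|_{L_2}\lesssim1$ and $\|\ell_x\|^{-2}_\tau\lesssim h^{2\tau-d}$. The supports of the $\psi_x$ overlap at most $CK$ times. By interpolation between integer orders, $v=\sum a_x\psi_x$ therefore satisfies
$$\|v\|_\tau+h^{-\tau}\|v\|_{L_2}\lesssim K^{1/2}\|a\|_{\ell_2}.$$
Since $\langle\mu,\psi_x\rangle=\langle\mu,\ell_x\rangle/\|\ell_x\|_\tau$, duality gives (18).

Both $A_\varepsilon\ell_x^\varepsilon$ and $A\ell_x$ are measures on $Y$, and $\ell_x^\varepsilon=\ell_x$ on $Y$. With $R=A(\zeta\ell_x^\varepsilon)-\zeta A_\varepsilon\ell^\varepsilon_x$ we get
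$$\|\ell_x^\varepsilon\|_{\tau,\varepsilon}^2=\langle A_\varepsilon\ell_x^\varepsilon,\ell_x\rangle=\|\ell_x\|_\tau^2-\langle R,\ell_x\rangle .$$
By (15), (5) and (14), the last term is $O(h^{1/2}\|\ell_x^\varepsilon\|_{\tau,\varepsilon}\|\ell_x\|_\tau)$. ∎

The boundary layer of Theorem 1, and two measures built from it, are
$$U_X=G_XS[1],\qquad M_X=U_X^2\,p\,1_\Omega\,dx,\qquad M'_X=\frac1n\sum_{x\in X}U_{X\setminus\{x\}}(x)^2\,\delta_x .$$
None of them depends on $f$ or $\varepsilon$.

**Proposition 8.** *Statement (i) of Theorem 1 holds. If $P=Y=X$ satisfies the assumptions of Proposition 7, then uniformly for $0<\varepsilon\le\bar\varepsilon$,*

$$\Big|\mathrm{Err}_X(\varepsilon)-\int b_\varepsilon^2\,dM_X\Big|+\Big|\mathrm{CV}_X(\varepsilon)-\int b_\varepsilon^2\,dM_X'\Big|\lesssim Kh^{2\tau+3/2},\tag{20}$$

$$\int(1+\rho^2/h)\,d(M_X+M_X')\lesssim Kh^{2\tau+1}.\tag{21}$$

*Moreover, let $\varphi\in C_c^\infty(\mathbb R^d)$, and let $\sum\alpha_x\delta_x$ be the residual of $S[\varphi|_{\partial\Omega}]$. Up to errors $O(Kh^{2\tau+3/2})$,*

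$$\int\varphi^2dM_X=\int_\Omega(G_XS[\varphi|_{\partial\Omega}])^2p\,dx,\qquad\int\varphi^2dM_X'=\frac1n\sum_{x\in X}\alpha_x^2\|\ell_x\|_\tau^{-4}.\tag{22}$$

*Proof.* We use the following observation twice. Suppose that $w\in Z_X$ and $Aw=\lambda-\mu$, where $\mu$ is a measure on $X$ and $\|\lambda^\flat\|_{(h)}\lesssim h$. Then $w=G_\Omega\lambda+G_X\lambda^\flat$ and $\mu=\lambda^\flat-AG_X\lambda^\flat$. As $G_\Omega\lambda$ vanishes on $\Omega$, (7) gives

$$\|w\|_{L_2(\Omega)}\lesssim h^{\tau+1},\qquad\|\mu\|_{(h)}\lesssim h.\tag{23}$$

Write $AU_X=S[1]-\mu_0$ and $A_\varepsilon e_\varepsilon=\nu_\varepsilon-\mu_\varepsilon$. By (7) and (13),
$$\|U_X\|_\tau+h^{-\tau}\|U_X\|_{L_2(\Omega)}+\|\mu_0\|_{(h)}\lesssim h^{1/2}.$$
By (8), (13) and (16) we have $\|\nu_\varepsilon\|_{(h)}\lesssim h^{1/2}$. Thus (5) and (15) give
$$\|e_\varepsilon\|_{\tau,\varepsilon}^2=\langle\nu_\varepsilon,\zeta e_\varepsilon\rangle\lesssim h^{1/2}\|e_\varepsilon\|_{\tau,\varepsilon}.$$

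First take $w=\zeta e_\varepsilon-b_\varepsilon U_X$. Then $\mu=\mu_\varepsilon-b_\varepsilon\mu_0$ and
$$\lambda=\big(\nu_\varepsilon-S[b_\varepsilon]\big)+\big(A(\zeta e_\varepsilon)-\zeta A_\varepsilon e_\varepsilon\big)-[A,b_\varepsilon]U_X .$$
The first term is supported in $\overline\Omega$ and bounded in $H^{1-\tau}$. The other two are $O(h^{1/2})$ in $H^{1-\tau}$. So $\|\lambda^\flat\|_{(h)}\lesssim h$ by (8) and (13), and (23) applies.

This proves Theorem 1(i) and the bound for $\mathrm{Err}_X$ in (20). The bound for $\mathrm{CV}_X$ follows from (9) and (19), and from (18) applied to $\mu_0$ and to $\mu_\varepsilon-b_\varepsilon\mu_0$. Here we use $n\gtrsim h^{-d}$.

Next take $w=\varphi U_X-G_XS[\varphi|_{\partial\Omega}]$. Then
$$\lambda=\big(\varphi S[1]-S[\varphi|_{\partial\Omega}]\big)+[A,\varphi]U_X,$$
and by Proposition 4(c) the same argument applies. It proves (22). For $\varphi=\zeta\rho$ the source $S[\varphi|_{\partial\Omega}]$ vanishes, so (23) and (18) give (21). ∎

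### 3.4 Random points

The next proof reduces the measures to an average of almost independent local quantities, in the spirit of laws of large numbers in geometric probability [11].

**Proposition 9.** *There is $c_*=c_*(d,\tau)\in[0,\infty)$ such that in case (R), for every Lipschitz function $\varphi$, both $n^\beta\int\varphi\,dM_{X_n}$ and $n^\beta\int\varphi\,dM'_{X_n}$ converge in probability to $c_*\int_{\partial\Omega}\varphi\,p^{1-\beta}d\sigma$.*

*Proof.* Let $t=n^{-1/d}$, $h=Ct(\log n)^{1/d}$ and $K=C'\log n$. By union bounds, the assumptions of Proposition 7 hold for $X_n$, for $X_{n-1}$ and for a Poisson process of intensity $np$, except on an event whose probability is any prescribed negative power of $n$. For a fixed source $\lambda$, the functions $G_Y\lambda$ are uniformly bounded for all $Y$. We may therefore ignore the exceptional event in all expectations.

We write $O^*$ for bounds up to powers of $\log n$. Let $r\in[t^{2\gamma},t^\gamma]$, where $\gamma>0$ is small and depends only on $d$ and $\tau$.

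**Step 1: A model problem.** Write $x=(x',y)$, $H=\{y<0\}$ and $B=B(0,1)$. Fix a radial $\eta\in C_c^\infty(B)$ with $\int\eta(x',0)^2dx'=1$. For a finite set $P\subset H\cap B$ and $N>0$, put
$$Y_P=P\cup(\overline H\setminus B),\qquad W_P=G_{Y_P}\big(\eta\,m_1(y)\big),$$
$$T(P,N)=N^\beta\int_HW_P^2\,dx,\qquad T'(P,N)=N^{\beta-1}\sum_{x\in P}W_{P\setminus\{x\}}(x)^2.$$
If $P$ is a Poisson process of intensity $N$ on $H\cap B$, Mecke's formula [9, Theorem 4.1] gives
$$\mathbb ET(P,N)=\mathbb ET'(P,N)=:c(N).$$

**Step 2: Comparison on a patch.** For $z\in\partial\Omega$ choose a diffeomorphism $\kappa_z$ of $\mathbb R^d$ with the following properties.

- It is rigid outside a bounded set, and the derivatives of $\kappa_z^{\pm1}$ are bounded uniformly in $z$.
- $\kappa_z(z)=0$, and $D\kappa_z(z)$ is orthogonal.
- In a ball of fixed radius around $z$, its last component is $\rho$ and $|\det D\kappa_z|=p/p(z)$.

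To construct it, start from tangential coordinates and $\rho$. Then replace the first coordinate by the primitive, in that coordinate, of the normalized density.

Put $\eta_z=\eta(\kappa_z/r)$, $P_z=B\cap\kappa_z(X_n)/r$ and $N_z=np(z)r^d$. We compare
$$v=(\eta_zU_{X_n})\circ\kappa_z^{-1}\qquad\text{with}\qquad W=r^\tau W_{P_z}(\cdot/r)=G^{1/r}_{rY_{P_z}}\big(\eta(\cdot/r)\,m_{1/r}(y)\big).$$
Both vanish on $rY_{P_z}$, which has fill distance $O(h)$ in $H$. The proof of Proposition 4(a) applies on $H$, so (7) and scaling give $\|W\|_{\tau,1/r}\lesssim h^{1/2}r^{(d-1)/2}$.

By (14), $\|U_{X_n}\|_{\tau-1}\lesssim h$. Hence $\|v\|_{\tau-1}+\|[A,\eta_z]U_{X_n}\|_{-\tau}\lesssim r^{-C}h$, with $C$ depending only on $d$ and $\tau$. Let $\tilde A$ be the conjugate of $A$ by $\kappa_z$. Then, up to point masses on $rP_z$,
$$\tilde Av=\eta(\cdot/r)\,m_1(y)+O(r^{-C}h)\qquad\text{in }H^{-\tau}.$$
We make two replacements in this equation.

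- The principal symbols of $\tilde A$ and $A$ agree at $x=0$, and $v$ is supported in $rB$, so that $\|x_jv\|_\tau\lesssim r\|v\|_\tau$. Moreover $A_{1/r}-A$ has order $2\tau-2$. Thus $\|(\tilde A-A_{1/r})v\|_{-\tau}\lesssim r\|v\|_\tau+r^{-C}h$.
- By (11), $\eta(\cdot/r)(m_1-m_{1/r})$ is $O(r^{-C})$ in $H^{1-\tau}$, and it is supported in $\overline H$. By (8), its $\|\cdot\|_{(h)}$ norm is $O(r^{-C}h)$.

Testing with $v-W$ gives $\|v-W\|_{\tau,1/r}\lesssim r\|v\|_\tau+r^{-C}h$. We absorb the part $r\|v-W\|_\tau$, take $\gamma$ small and apply (5). This yields

$$\|W\|_{L_2(H)}+r^{-1}\|v-W\|_{L_2(H)}\lesssim h^{\tau+1/2}r^{(d-1)/2}.\tag{24}$$

Since $\int\eta_z^2dM_{X_n}=p(z)\|v\|_{L_2(H)}^2$, it follows that

$$n^\beta r^{1-d}\int\eta_z^2\,dM_{X_n}=p(z)^{1-\beta}\,T(P_z,N_z)+O^*(r)\qquad\text{in }L_1(\mathbb P).\tag{25}$$

The same formula holds for $M'_{X_n}$ and $T'$. Indeed, by exchangeability, the expectation of a leave-one-out mean $\frac1n\sum_x\Phi(X_n\setminus\{x\},x)$ equals $\mathbb E\int\Phi(X_{n-1},x)p(x)\,dx$. We apply this to $\Phi=(v-W)^2\circ\kappa_z$ and to $\Phi=W^2\circ\kappa_z$, and use (24) for $X_{n-1}$ with the Cauchy–Schwarz inequality.

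From now on $(M,T_z)$ stands for either $(M_{X_n},T(P_z,N_z))$ or $(M'_{X_n},T'(P_z,N_z))$.

**Step 3: Averaging over patches.** The function $\varphi_r=r^{1-d}\int_{\partial\Omega}\varphi(z)\eta_z^2\,d\sigma(z)$ equals $\varphi+O(r)$ on $\partial\Omega$ and has Lipschitz constant $O(1/r)$. Hence $|\varphi_r-\varphi|\lesssim r+|\rho|/r$ on $\overline\Omega$. By (21), $n^\beta\int|\varphi_r-\varphi|\,dM=O^*(r)$. With (25) we obtain

$$n^\beta\int\varphi\,dM=\int_{\partial\Omega}\varphi(z)\,p(z)^{1-\beta}\,T_z\,d\sigma(z)+O^*(r)\qquad\text{in }L_1(\mathbb P).\tag{26}$$

**Step 4: Moments.** By (7), (9) and (18) on $H$, we have $0\le T_z=O^*(1)$. The restriction of $X_n$ to a set of probability $q$ is within total variation distance $q$ of a Poisson process of intensity $np$ on that set [2]. We apply this to one patch and to two disjoint patches, where $q\lesssim r^d$. By the choice of $\kappa_z$, the Poisson process becomes one of constant intensity $N_z$ on $H\cap B$. Therefore
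$$\mathbb ET_z=c(N_z)+O^*(r^d),\qquad\operatorname{Cov}(T_z,T_{z'})=O^*(r^d)\quad\text{for }|z-z'|>Cr.$$
So the boundary integral in (26) has variance $O^*(r^{d-1})$, which tends to zero.

**Step 5: Convergence of $c(N)$.** Apply (26) to the unit ball with constant $p$ and $\varphi=1$, and take expectations. The left-hand side does not depend on $r$. Hence $c(N)$ oscillates by at most $O^*(t^\gamma)$ on the interval $[pn^{1-2\gamma},pn^{1-\gamma}]$.

Consequently there is $\gamma'>0$ such that $|c(N)-c(N')|\le N^{-\gamma'}$ for all large $N\le N'\le N^{1+\gamma'}$. Summing along the sequence $N^{(1+\gamma')^k}$, $k\in\mathbb N_0$, shows that $c(N)$ has a finite limit $c_*$. Together with (26) and Step 4 this proves the claim. ∎

## 4 Exact asymptotics and the optimal shape parameter

### 4.1 Main result

Proposition 8 has separated the function from the points, and Proposition 9 has identified the contribution of random points. It remains to prove lower bounds. We bound the native space error from below with test functions in balls that contain no points. We then pass to the $L_2$ error with an inequality of the kind used in [7, 16] to prove superconvergence.

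*Proof of Theorem 1.* Statement (i) was proved in Proposition 8.

**Empty balls.** Let $t$ be a small fixed multiple of $n^{-1/d}$, and fix $\varphi\neq0$. We claim that the balls in Proposition 5 can be chosen free of points, with $c_0$ independent of $\varphi$.

In case (Q) this follows from the separation of the points, for large $n$. In case (R), take a maximal family of disjoint balls of radius $t$ centred on $\partial\Omega$. Each is empty with probability bounded from below, and these events are pairwise negatively correlated. By Chebyshev's inequality the claim holds with probability tending to one.

In the same way, if $f\ne0$, we find disjoint empty balls $B(x_j,t)$ in a fixed compact subset of $\Omega$ with $t^d\sum f(x_j)^2\gtrsim1$.

Let $W=G_XS[\varphi]$. The test function of Proposition 5 lies in $Z_X$, so $\|W\|_\tau\gtrsim t^{1/2}\|\varphi\|$. On the other hand, Proposition 4(a) gives
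$$\|W\|_\tau^2=\langle S[\varphi],W\rangle\lesssim\|\varphi\|\big(\delta^{1/2}\|W\|_\tau+\delta^{1/2-\tau}\|W\|_{L_2(\Omega)}\big).$$
If $\delta$ is a small multiple of $t$, the first term can be absorbed, and we get

$$\|G_XS[\varphi]\|_{L_2(\Omega)}\gtrsim t^{\tau+1/2}\|\varphi\|.\tag{27}$$

**Statement (ii).** With $h$ and $K$ as in Proposition 9, the errors in (20) and (22) are $o(n^{-\beta})$. The family $\{b_\varepsilon^2:0<\varepsilon\le\bar\varepsilon\}$ is precompact in $C(\overline\Omega)$. So (20) and Proposition 9, applied to a finite net and to $\varphi=1$, give the uniform convergence. By (22) and (27) with $\varphi=1$, we have $c_*>0$.

**Statement (iii).** Now $h\asymp n^{-1/d}$, and $K$ is bounded. By (21), along a subsequence $n^\beta M_{X_n}$ and $n^\beta M'_{X_n}$ converge weakly to measures $M$ and $M'$ on $\partial\Omega$. In view of (20), it suffices to show that $\int\varphi^2dM\asymp\int\varphi^2dM'\asymp\|\varphi\|^2$ for all smooth $\varphi$.

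We use (22). The upper bounds follow from (7), (13) and (18). The lower bound for $M$ is (27).

For $M'$, apply Proposition 5 to a maximal family of balls of radius $Rh$, not necessarily empty. For the resulting $v$,
$$\sum_x\alpha_xv(x)=\langle S[\varphi],v\rangle-\langle AG_XS[\varphi],v\rangle\ge(cR-CR^{1/2})\,h\|\varphi\|^2 .$$
Fix $R$ so large that the bracket is positive. Since $\sum_xv(x)^2\lesssim h^{2\tau+1-d}\|\varphi\|^2$, we get $\sum_x\alpha_x^2\gtrsim h^{d+1-2\tau}\|\varphi\|^2$. Comparison with a bump function gives $\|\ell_x\|_\tau^2\lesssim h^{d-2\tau}$. Hence
$$\frac1n\sum_x\alpha_x^2\|\ell_x\|_\tau^{-4}\gtrsim h^{2\tau+1}\|\varphi\|^2 .$$

**Statement (iv).** In (17) we have $\|\lambda\|_{-\tau,\varepsilon}\lesssim\varepsilon^{\tau-1}$. So Proposition 4 gives, for $\varepsilon\ge1$,

$$|\langle\lambda^\flat,v\rangle|\lesssim\varepsilon^{\tau-1/2}N_{\delta,\varepsilon}(v),\qquad|\langle\nu_\varepsilon,v\rangle|\lesssim\varepsilon^\tau N_{\delta,\varepsilon}(v).\tag{28}$$

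We claim that

$$\|e_\varepsilon\|_{\tau,\varepsilon}\gtrsim\varepsilon^\tau t^{1/2}\qquad\text{for all }\varepsilon\ge\varepsilon_1.\tag{29}$$

*First case: $(\varepsilon t)^\tau\le t^{1/2}$.* Take $v\in Z_X$ from Proposition 5 with $\varphi=f|_{\partial\Omega}$. Then $\|v\|_{L_1}\lesssim t^{\tau+1}$ and $N_{t,\varepsilon}(v)\lesssim t$. By (17) and (28),
$$\langle\nu_\varepsilon,v\rangle\ge\varepsilon^\tau t\,\big(c-C(\varepsilon t)^\tau-C\varepsilon^{-1/2}\big).$$
As $\|v\|_{\tau,\varepsilon}\lesssim t^{1/2}$, this gives (29) if $\varepsilon_1$ and $n$ are large.

*Second case: $(\varepsilon t)^\tau>t^{1/2}$.* Take $v=\sum_jf(x_j)\vartheta(|\cdot-x_j|/t)\in Z_X$, using the empty interior balls, and let $u\in C_c^\infty$ extend $f$. The function $F_\varepsilon-u$ vanishes on $\Omega$. It is bounded in $L_2$, because $\varepsilon^\tau\|F_\varepsilon\|_{L_2}\le\|u\|_{\tau,\varepsilon}$. By the decay of the kernel of $A_\varepsilon$,
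$$\langle\nu_\varepsilon,v\rangle=\langle A_\varepsilon u,v\rangle+O(1)=\varepsilon^{2\tau}\langle f,v\rangle+O(\varepsilon^{2\tau-2})\gtrsim\varepsilon^{2\tau}.$$
Since $\|v\|_{\tau,\varepsilon}\lesssim(\varepsilon+1/t)^\tau$, we get $\|e_\varepsilon\|_{\tau,\varepsilon}\gtrsim\varepsilon^\tau\min\{1,\varepsilon t\}^\tau$, which implies (29).

Finally, $\|e_\varepsilon\|_{\tau,\varepsilon}^2=\langle\nu_\varepsilon,e_\varepsilon\rangle\lesssim\varepsilon^\tau N_{\delta,\varepsilon}(e_\varepsilon)$ by (28). If $\delta$ is a small multiple of $t$, then (29) allows us to absorb the first term of $N_{\delta,\varepsilon}$. This leaves
$$\varepsilon^\tau t\lesssim(t^{1/2-\tau}+\varepsilon^\tau)\|e_\varepsilon\|_{L_2(\Omega)}.$$
Thus $\|e_\varepsilon\|_{L_2(\Omega)}\gtrsim\min\{\varepsilon^\tau t^{\tau+1/2},t\}$, which is (iv). ∎

*Proof of Corollary 2.* By (ii) and (iv), $J(\varepsilon)\gtrsim\varepsilon^{2\tau}$ for $\varepsilon\ge\varepsilon_1$. Since $\mathrm{Err}_{X_n}(1)=O(n^{-\beta})$ and $\beta>2/d$, statement (iv) confines $\varepsilon_n^{\rm opt}$ to a fixed bounded interval, with probability tending to one in case (R). On that interval and on $(0,\bar\varepsilon]$ the convergence in (ii) and (iii) is uniform.

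Part (a) now follows from (ii) and the continuity of $J$. Part (b) follows from (iii), because every subsequential limit is comparable to $J$ with constants independent of $f$. ∎

### 4.2 Discussion of main result

**The boundary decides.** For integer $\tau$, the extension $F_\varepsilon$ solves $(\varepsilon^2-\Delta)^\tau F_\varepsilon=0$ outside $\overline\Omega$, with the Dirichlet data of $f$. Hence $b_\varepsilon$ depends only on the derivatives of $f$ of order at most $\tau$ on $\partial\Omega$. A change of $f$ inside $\Omega$, for instance of its length scale, does not affect $J$. For every $\tau$, the optimal parameter stays bounded if $f|_{\partial\Omega}\not\equiv0$. Any rule that lets $\varepsilon$ grow with $n$ then loses an unbounded factor.

**Relation to rates.** For quasi-uniform points the $L_2$ rate is exactly $h^{\tau+1/2}$ if $b_\varepsilon\not\equiv0$, and at least $h^{\tau+1}$ if $b_\varepsilon\equiv0$. For a smooth target, the comparison by rates of [17] therefore singles out a parameter only if the whole function $b_\varepsilon$ vanishes. Theorem 1 also covers the remaining case.

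**An example.** Let $\Omega$ be the unit ball of $\mathbb R^3$ and $\tau=2$, so that $k_\varepsilon\propto e^{-\varepsilon|x-z|}$. For radial $f$ and $r=|x|>1$ we have $rF_\varepsilon=(a_0+a_1r)e^{-\varepsilon r}$. Hence
$$b_\varepsilon=(\partial_r+\varepsilon)^2(rf)\big|_{r=1}.$$
For Runge's function $f(x)=1/(1+25|x|^2)$ this gives
$$b_\varepsilon=\frac1{26}\Big(\big(\varepsilon-\tfrac{12}{13}\big)^2+\tfrac{131}{169}\Big).$$
No parameter improves the rate. Since $b_\varepsilon$ is constant on the sphere, both $\varepsilon_n^{\rm opt}$ and $\varepsilon_n^{\rm cv}$ converge to $12/13$, for every density $p$ in case (R) and every sequence in case (Q).

**Maximum likelihood.** After optimization of the amplitude, this rule minimizes
$$\mathrm{ML}(\varepsilon)=\log\big(f(X)^\top\mathsf K_\varepsilon^{-1}f(X)\big)+\tfrac1n\log\det\mathsf K_\varepsilon,$$
where $\mathsf K_\varepsilon$ is the kernel matrix. A degeneracy for constant data is known from [6]. In our setting the rule always selects the flattest admissible kernel in the limit.

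**Proposition 10.** *If $f\ne0$ and the fill distance tends to zero, the minimizers of $\mathrm{ML}$ over any interval $[\varepsilon_0,\bar\varepsilon]\subset(0,\infty)$ converge to $\varepsilon_0$.*

*Proof.* The quadratic form equals $\|F_\varepsilon\|^2_{\tau,\varepsilon}-\|e_\varepsilon\|^2_{\tau,\varepsilon}$. By the proof of Proposition 8, it converges uniformly to $\|F_\varepsilon\|_{\tau,\varepsilon}^2$, which is continuous and strictly increasing in $\varepsilon$.

For $\mu=\sum\alpha_x\delta_x$ we have $\alpha^\top\mathsf K_\varepsilon\alpha=\|\mu\|^2_{-\tau,\varepsilon}=\|\mu\|_{-\tau}^2+O(\|\mu\|_{-\tau-1}^2)$. The embedding $H^{-\tau}\subset H^{-\tau-1}$ is compact on distributions supported in $\overline\Omega$. So for each $\delta>0$, all but a bounded number of eigenvalues of $\mathsf K_1^{-1}\mathsf K_\varepsilon$ lie within $\delta$ of $1$, and all of them lie in a fixed compact subset of $(0,\infty)$. Hence $\frac1n\log\det(\mathsf K_1^{-1}\mathsf K_\varepsilon)\to0$ uniformly, and the claim follows. ∎

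In the example, with small $\varepsilon_0$, maximum likelihood thus loses a factor close to $275/131$ in the $L_2$ error.

**Limitations.** The results are asymptotic, and we do not know $c_*$ in closed form. Cross validation is analysed on bounded parameter ranges only. If $b_\varepsilon\equiv0$ for all $\varepsilon$, as for compactly supported $f$ and integer $\tau$, the leading term is of higher order and is not determined here. Regions with corners, Wendland kernels and infinitely smooth kernels are not covered.

## 5 Conclusion

For smooth targets, the error of Matérn interpolation factorizes to leading order into a boundary defect of the function and a boundary layer of the points. This refines the known correspondence between smoothness and rates to an asymptotic formula. It reduces the choice of the shape parameter to the minimization of one boundary integral, and it justifies leave-one-out cross validation as a way to carry out that minimization from data.

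Natural next questions are the fluctuations of $\varepsilon_n^{\rm cv}$ around its limit and the extension to regions with corners.

## A Outsourced calculations

### A.1 Proof of Proposition 4(b)

We use the translation method of Savaré [14]. Let $w=G_\Omega^\varepsilon\lambda$ and $Q^2=\|\lambda\|_{-\tau,\varepsilon}\|\lambda\|_{1-\tau,\varepsilon}$. Then $\|w\|_{\tau,\varepsilon}\le\|\lambda\|_{-\tau,\varepsilon}$.

Take a finite smooth partition of unity $(\eta_j)$ of $\mathbb R^d$, with each $\eta_j$ constant outside a compact set, such that near $\operatorname{supp}\eta_j$ the set $\Omega$ coincides with a set $\Omega_j$ that is empty, all of $\mathbb R^d$, or a Lipschitz graph domain. Then
$$w_j:=\eta_jw=G^\varepsilon_{\Omega_j}\lambda_j,\qquad\lambda_j=\eta_j\lambda+[A_\varepsilon,\eta_j]w,\qquad\|\lambda_j\|_{1-\tau,\varepsilon}\lesssim\|\lambda\|_{1-\tau,\varepsilon}.$$
For $a$ in a suitable open cone, the translation $T_a$ is an isometry that maps $Z_{\Omega_j}$ into itself. Therefore
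$$\|w_j-T_aw_j\|_{\tau,\varepsilon}^2=2\langle\lambda_j,w_j-T_aw_j\rangle\le2\|\lambda_j\|_{1-\tau,\varepsilon}\,|a|\,\|w_j\|_{\tau,\varepsilon}\lesssim|a|\,Q^2.$$
The mean of $|1-e^{ia\cdot\xi}|^2$ over the part of the cone with $|a|\le2^{-k}$ is bounded from below for $|\xi|\ge2^{k-1}$. So the dyadic frequency blocks of $w$ satisfy $\|\Pi_kw\|_{\tau,\varepsilon}\lesssim2^{-k/2}Q$ for $k\ge0$. The bound $\|\Pi_k\lambda\|_{-\tau,\varepsilon}\lesssim2^{-k/2}Q$ is immediate, so the same bound holds for $\lambda^\flat$.

We pair $\lambda^\flat$ with the Stein extension of $v|_\Omega$. The blocks with $2^k\ge1/\delta$ contribute at most $CQ\delta^{1/2}\|v\|_{\tau,\varepsilon}$. The others contribute at most
$$CQ\sum_{2^k<1/\delta}2^{-k/2}(\varepsilon+2^k)^\tau\|v\|_{L_2(\Omega)}\lesssim Q\,(\varepsilon^\tau+\delta^{1/2-\tau})\|v\|_{L_2(\Omega)}.\qquad∎$$

### A.2 Proof of the second identity in Proposition 4(c)

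We absorb $\chi\circ\rho$ into $u$. By a partition of unity we may assume that $u$ is supported in one chart of boundary normal coordinates $(x',y)$, $y=\rho$, and we work in these coordinates. The function $v=u\,\omega_\varepsilon(y)$ satisfies
$$\|v\|_{\tau,\varepsilon}+\|\nabla_{x'}v\|_{\tau,\varepsilon}\lesssim\varepsilon^\tau .$$
Near $\operatorname{supp}v$, the conjugated operator $\tilde A_\varepsilon$ has principal symbol $(\varepsilon^2+\xi_d^2+g(x,\xi'))^\tau$, where $g$ is a positive definite quadratic form in $\xi'$. This differs from $(\varepsilon^2+|\xi|^2)^\tau$ by $g(x,\xi')-|\xi'|^2$ times a symbol of order $2\tau-2$. Hence
$$\tilde A_\varepsilon v=A_\varepsilon v+Q_0v+\sum_{j<d}Q_j\partial_jv$$
with operators $Q_j$ of order $2\tau-1$. These extra terms are $O(\varepsilon^\tau)$ in $\|\cdot\|_{1-\tau,\varepsilon}$.

Let $\eta$ be a cutoff equal to $1$ near $\operatorname{supp}u$. By (10),
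$$A_\varepsilon v=\varepsilon^\tau u\,m_\varepsilon(y)+[A_\varepsilon,u](\eta\omega_\varepsilon)-uA_\varepsilon((1-\eta)\omega_\varepsilon).$$
The commutator term is $O(\varepsilon^\tau)$ in $\|\cdot\|_{1-\tau,\varepsilon}$. The last term is bounded in $L_2$ by the decay of the kernel of $A_\varepsilon$. ∎

### A.3 Estimates that are uniform in the flat limit

Let $0\le\theta_0,\theta_1\le1$ be smooth, even and compactly supported in the frequency variable, with $\theta_0=1$ near $0$ and $\theta_1=1$ on $\operatorname{supp}\theta_0$. Let $A_\varepsilon^\circ$ be the multiplier with the positive symbol $\theta_0+(1-\theta_0)(\varepsilon^2+|\xi|^2)^\tau$. Then $A^\circ_\varepsilon-A$ has order $2\tau-2$, uniformly for $\varepsilon\in[0,\bar\varepsilon]$.

**Proof of (15).** Normalize the right-hand side to $1$, and split $v=v_1+v_2$ with $\hat v_2=\theta_1\hat v$. Then $\|v_1\|_\tau\lesssim1$ and $A_\varepsilon v_1=A^\circ_\varepsilon v_1$. So $A(\zeta v_1)-\zeta A_\varepsilon v_1$ is bounded in $H^{1-\tau}$.

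The function $v_2$ is band-limited. Hence $A_\varepsilon v_2$ and all derivatives of $v_2$ of order at least $\tau$ are bounded in every Sobolev space. Since also $\|v_2\|_{L_2(\Omega)}\lesssim1$, Taylor's formula bounds $v_2$ in $C^\infty$ on bounded sets. This proves (15).

**Regularity of $F_\varepsilon$.** Apply the same splitting to $v=F_\varepsilon$, for which $\|F_\varepsilon\|_{\tau,\varepsilon}\le\|u\|_{\tau,\bar\varepsilon}$. Outside $\overline\Omega$ we have $A^\circ_\varepsilon v_1=-A_\varepsilon v_2$. By interior elliptic regularity, $v_1$ is bounded in $C^\infty$ on compact subsets of $\mathbb R^d\setminus\overline\Omega$.

Let $D$ be a large open ball containing $\operatorname{supp}\zeta$, with $\overline\Omega$ removed. The function $w=\zeta(u-F_\varepsilon)$ is supported in $\overline D$, and on $D$
$$A_\varepsilon^\circ w=A_\varepsilon^\circ(\zeta u-\zeta v_2)+A_\varepsilon v_2+A_\varepsilon^\circ((1-\zeta)v_1).$$
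By pseudolocality, the right-hand side is bounded in $C^\infty(\overline D)$. Theorem 3 gives $w\in H^{\tau(s)}$ for every $s$.

It remains to see that these bounds are uniform in $\varepsilon$. For every $L$,
$$A_\varepsilon^\circ=\sum_{j<L}\binom\tau j(\varepsilon^2-1)^j(1-\Delta)^{\tau-j}+R_\varepsilon ,$$
where $R_\varepsilon$ has order $2\tau-2L$ and is norm continuous in $\varepsilon\in[0,\bar\varepsilon]$. Taking $L$ large and using Theorem 3, we see that $A_\varepsilon^\circ:H^{\tau(s)}\to H^{s-2\tau}(D)$ is norm continuous in $\varepsilon$. Each of these maps is Fredholm, and it is injective because the symbol is positive. By compactness of $[0,\bar\varepsilon]$ they are uniformly bounded from below. Hence $w=\rho_+^\tau B_\varepsilon$ with $B_\varepsilon$ bounded in $C^\infty(\overline D)$. ∎
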